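\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\def\mcF{\mathcal F}
\def\mcI{\mathcal I}
\def\ve{\varepsilon}
\def\cav{\mathrm{cav}\,}
\def\one{\mathbf 1}
\def\eproof{\hfill $\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Maximal Variation of Martingales of Probabilities: Sharp Bounds for Every Prior and Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V(k,p)$ be the maximal $\ell_1$ variation of a $k$-step martingale of probabilities that starts at $p$. Neyman proved that $V(k,p)\le\sqrt{2kH(p)}$. It is shown that
$0\le k\sum_xp(x)\psi\left(k^{-1}\log(1/p(x))\right)-V(k,p)\le C\sqrt k$
for all $k$ and $p$, where $\psi$ is an explicit function, and that the relative error tends to $0$ with $\max_xp(x)$, uniformly in $k$. More precisely, $V(k,p)$ equals the sum of the maximal variations of the separate coordinates, up to a relative error of at most $4/L$, where $L=-\log\max_xp(x)$. It is shown that the order $1/L$ of this error is tight. The same explicit expression gives, with the sharp constant, the largest error term of a repeated game with incomplete information on one side and a prior with small atoms.
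\end{abstract}

\section{Introduction}

In a repeated game with incomplete information on one side, the posteriors of the uninformed player form a martingale $p_0^k=p_0,\ldots,p_k$ of probabilities. Its variation $V(p_0^k)=E\sum_{t=1}^k\|p_t-p_{t-1}\|_1$ controls the speed at which the values of the game converge \cite{AM}. Write $V(k,p)$ for the maximal variation when $p_0=p$, and $V(k,d)$ for its supremum over all priors on $d$ points.

Mertens and Zamir \cite{MZ} found the asymptotic behavior of $V(k,p)$ for two points. Neyman \cite{N} proved that $V(k,p)\le\sqrt{2kH(p)}$, where $H$ is the entropy, and that $V(k,d)$ is of order $\sqrt{k\log d}$ for $d\le2^k$. He observed that the entropy bound can have the wrong order for a given $p$, and he asked for a limit theorem for $V(k,d)/\sqrt{k\log d}$. Sandomirskiy \cite{S} proved that
\[V(k,p)\le \sqrt2\Big(1+\frac1{2\log2}\Big)k^{1/2+\ve}\sum_xp(x)\Big(\log\frac1{p(x)}\Big)^{1/2-\ve},\qquad 0\le\ve\le\tfrac12,\]
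and determined, for each fixed $p$, the exponent of growth of $V(k,p)$ and of the largest error term of a game. For $d\to\infty$ and $\log d=o(k)$, the relation $V(k,d)\sim\sqrt{2k\log d}$ can be read off the known lower bounds for prediction with expert advice \cite{CB,OP}; see Section \ref{experts}.

The present paper determines $V(k,p)$ up to a universal factor for all $k$ and $p$, and up to a factor $1+o(1)$, uniformly in $k$, when the atoms of $p$ are small. The main step is to show that the constraint $\sum_xp_t(x)=1$ costs little: all coordinates can simultaneously vary almost as much as each could alone. It is then natural to ask whether the cost is of smaller order than our estimate, or even vanishes as $k\to\infty$, as it does for two points. We prove that the answer is negative. Finally, we construct games in which the Aumann--Maschler bound is asymptotically an equality.

\section{The results}

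Let $X$ be a finite or countable set with at least two points, let $p$ be a probability on $X$ with full support, and set $L_x=\log(1/p(x))$. Logarithms are natural, and $C,c$ denote positive constants, which are absolute unless stated otherwise. For $q\in(0,1)$ let $W(k,q)$ be the supremum of $E\sum_{t=1}^k|q_t-q_{t-1}|$ over all $[0,1]$-valued martingales with $q_0=q$. The inequality $V(k,p)\le\sum_xW(k,p(x))$ is immediate, and is the starting point of \cite{S}. Our main result is its converse.

\begin{theorem}\label{T1}
For all $k$ and $p$,
\begin{equation}\label{main}
\sum_x\Big(1-\frac4{L_x}\Big)^{+}W(k,p(x))\le V(k,p)\le\sum_xW(k,p(x)).
\end{equation}
Moreover, if $x^*$ is a point of maximal probability, then
\begin{equation}\label{factor}
\frac12\sum_{x\ne x^*}W(k,p(x))\le V(k,p)\le2\sum_{x\ne x^*}W(k,p(x)).
\end{equation}
\end{theorem}

To make this explicit, let $D(b\|a)=b\log\frac ba+(1-b)\log\frac{1-b}{1-a}$ and set
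\[\psi(\alpha)=\max\{2(b-a):\ a,b\in[0,1],\ D(b\|a)\le\alpha\},\qquad
F(k,p)=k\sum_xp(x)\,\psi(L_x/k).\]
The function $\psi$ is nondecreasing, and it is concave because $D$ is convex. Pinsker's inequality and the choice $a=1/2$ give
\begin{equation}\label{psi}
\min(1,\sqrt\alpha)\le\psi(\alpha)\le\min(2,\sqrt{2\alpha}),\qquad \psi(\alpha)\sim\sqrt{2\alpha}\ \mbox{ as }\alpha\to0 .
\end{equation}
It is the inverse of Vajda's tight lower bound on relative entropy. By \cite{FHT}, its graph is given, for $\lambda>0$, by
\[\alpha=\log\frac{\lambda}{\sinh\lambda}+\lambda\coth\lambda-\frac{\lambda^2}{\sinh^2\lambda},\qquad
\psi=\lambda\Big(1-\Big(\coth\lambda-\frac1\lambda\Big)^2\Big).\]

\begin{theorem}\label{T2}
For all $k$ and $p$,
\begin{equation}\label{explicit}
F(k,p)-C\sqrt k\le V(k,p)\le F(k,p)\le\sqrt{2k}\sum_xp(x)\sqrt{L_x}\le\sqrt{2kH(p)}
\end{equation}
and
\begin{equation}\label{order}
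c\le \frac{V(k,p)}{\sum_{x\ne x^*}p(x)\min(k,\sqrt{kL_x})}\le C.
\end{equation}
If $L:=\min_xL_x\ge3$, then
\begin{equation}\label{relative}
V(k,p)\ge\Big(1-C\frac{\log L}{L}\Big)F(k,p).
\end{equation}
\end{theorem}

As $\psi$ is concave, it follows that, uniformly in $k\ge1$,
\begin{equation}\label{Vkd}
V(k,d)=k\,\psi\Big(\frac{\log d}k\Big)\Big(1-O\Big(\frac{\log\log d}{\log d}\Big)\Big)\qquad\mbox{as }d\to\infty.
\end{equation}

We turn to the tightness of Theorem \ref{T1}. Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $\mcI(q)=\phi(\Phi^{-1}(q))$. Mertens and Zamir \cite{MZ} proved that $W(k,q)/\sqrt k\to\mcI(q)$. Thus, for the uniform prior $p^d$ on $d$ points, the upper bound in (\ref{main}) is asymptotic to $\sqrt k\,d\,\mcI(1/d)$. Let $\mu_d$ be the expected maximum of $d$ independent standard normal variables.

\begin{theorem}\label{T3}
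There is $c>0$ such that for every $d\ge3$,
\[\mu_d+\frac c{\sqrt{\log d}}\le\liminf_{k\to\infty}\frac{V(k,p^d)}{\sqrt k}\le\limsup_{k\to\infty}\frac{V(k,d)}{\sqrt k}\le d\,\mcI(1/d)-\frac c{\sqrt{\log d}}\,.\]
\end{theorem}

Since $d\,\mcI(1/d)\sim\sqrt{2\log d}$, the term $4/L_x$ in (\ref{main}) cannot be replaced by $o(1/L_x)$.

A repeated game with incomplete information on one side is given by a finite set $X$, a prior $p$, and finite payoff matrices $(G^x)_{x\in X}$ of a common size. A state is drawn according to $p$ and is told only to the maximizer, P1. He and the minimizer, P2, then play the corresponding matrix game $k$ times, observing actions but not payoffs. Let $v_k(p)$ be the value for the average payoff, $u(q)$ the value of the matrix $\sum_xq(x)G^x$, $\cav u$ the least concave majorant of $u$, and $\|G\|$ the largest absolute value of a payoff. Aumann and Maschler \cite{AM} proved that
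\[0\le v_k(p)-\cav u(p)\le\|G\|\,V(k,p)/k .\]
The right-hand side is at most $\|G\|F(k,p)/k$. Neyman \cite{N} showed that the resulting bound has the right order in $k$ and $d$. It is in fact asymptotically exact.

\begin{theorem}\label{T4}
For every $k$ and every $p$ on a finite set with $L:=\min_xL_x\ge3$, there is a game with $\|G\|\le1$ such that
\[v_k(p)-\cav u(p)\ge\Big(1-C\frac{\log L}L\Big)\frac{F(k,p)}k\,.\]
\end{theorem}

\section{Proofs}

We use a duality due to De Meyer \cite{DM}. Given a filtration with trivial $\mcF_0$, call $S=\sum_{t=1}^k(\ve_t-E(\ve_t\mid\mcF_{t-1}))$ a \emph{score} if the $\ve_t$ are adapted and $|\ve_t|\le1$. If $0\le Z\le1$ and $q_t=E(Z\mid\mcF_t)$, then
\begin{equation}\label{dual}
E(SZ)=E\sum_t\ve_t(q_t-q_{t-1})\le E\sum_t|q_t-q_{t-1}|,
\end{equation}
with equality when $\ve_t$ is the sign of $q_t-q_{t-1}$. In particular, if $(S_x)_{x\in X}$ are scores for one filtration and $\xi$ has law $p$, then the martingale $p_t=P(\xi\in\cdot\mid\mcF_t)$ shows that
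\begin{equation}\label{select}
V(k,p)\ge\sum_x\big(E(S_x\one\{\xi=x\})\big)^+ .
\end{equation}

{\em Proof of Theorem \ref{T1}.} The upper bound in (\ref{main}) is clear. The one in (\ref{factor}) holds because the increment at $x^*$ is minus the sum of the other increments. We prove the lower bounds in three steps.

\emph{Step 1: changing the initial point.} Fix $q=e^{-L}$ and a $[0,1]$-valued martingale $q_0^k$ with $q_0=q$. Denote its variation by $qm$. By conditioning on finite algebras, we can make $qm$ arbitrarily close to $W(k,q)$ with a martingale that takes finitely many values. Let $P$ be the law of the path $\omega=(q_1,\ldots,q_k)$, and let $Q=(q_k/q)P$, so that $Q\le e^LP$. Write $P_t$ and $Q_t$ for the conditional laws of $\omega_t$ given the past, with $Q_t=P_t$ after $Q$-null pasts. Since $Q_t/P_t=q_t/q_{t-1}$,
\begin{equation}\label{m}
m=E_Q\sum_t\|Q_t-P_t\|_1 .
\end{equation}
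Let $\ve_t$ be the sign of $Q_t(\omega_t)-P_t(\omega_t)$. For $\eta\in[0,1]$, let $P^\eta$ be the law whose conditional laws are $(1-\eta)P_t+\eta Q_t$. The arithmetic--geometric mean inequality gives $P^\eta\ge P^{1-\eta}Q^\eta$ pointwise, and hence
\begin{equation}\label{ratio}
Q\le e^{(1-\eta)L}P^\eta .
\end{equation}
Under $Q$, the score defined by $(\ve_t)$ and $P^\eta$ has mean $(1-\eta)m$. Applying (\ref{dual}) with $Z=e^{-(1-\eta)L}Q/P^\eta$, we find that
\begin{equation}\label{star}
L\mapsto e^LW(k,e^{-L})/L\quad\mbox{is nonincreasing.}
\end{equation}

\emph{Step 2: one score that is good at all quantiles.} Let $\eta_j=\min(1,j\log4/L)$. Draw $K\ge1$ with $P(K=j)=2^{-j}$, and then draw $\omega$ from $P^{\eta_K}$. Put $\mcF_t=\sigma(K,\omega_1,\ldots,\omega_t)$ for $t\ge1$, and let $S$ be the score defined by $(\ve_t)$. Write $S=g(U)$, with $U$ uniform on $(0,1)$ and $g$ nonincreasing, and set $h(u)=\int_0^ug$. Then $h$ is concave, $h(0)=h(1)=0$, and $h(EZ)\ge E(SZ)$ whenever $0\le Z\le1$.

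Fix $u\in(0,1)$, and let $j\ge2$ be the least integer with $u\le2^jq$. We claim that
\begin{equation}\label{h}
h(u)\ge um\Big(1-\frac{j\log4}L\Big)\ge um\Big(1-\Big(2+\frac u{4q}\Big)\frac{\log4}L\Big).
\end{equation}
The second inequality is trivial for $j=2$. For $j\ge3$ it follows from $u>2^{j-1}q$ and $j\le2+2^{j-3}$. The first is trivial if $\eta_j=1$, since $h\ge0$. Otherwise, take $Z=2^ju\,\one\{K=j\}Q/P^{\eta_j}$. Then $EZ=u$, and $Z\le2^{-j}u/q\le1$ by (\ref{ratio}). The ratio $E(SZ)/u$ is the mean of $S$ when $K=j$ and $\omega$ has law $Q$. The first term of $S$ is centered with respect to $P^{\bar\eta}$, where $\bar\eta=E\eta_K\le2\log4/L\le\eta_j$, and the other terms are centered with respect to $P^{\eta_j}$. By (\ref{m}), this mean is at least $(1-\eta_j)m$, which proves (\ref{h}).

\emph{Step 3: selecting the state.} Perform Step 2 independently for every $x$, with $q=p(x)$. The resulting $S_x=g_x(U_x)$ are scores for the product filtration. The variables $T_x=-\log(1-U_x)/p(x)$ are independent and exponential with rates $p(x)$, so the point $\xi$ that minimizes $T_x$ exists a.s.\ and has law $p$. Fix $x$, drop the subscript, and put $n=1/q-1$. Then $P(\xi=x\mid U=u)=(1-u)^n$, and integration by parts gives
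\[E(S\one\{\xi=x\})=\int_0^1g(u)(1-u)^n\,du=\int_0^1h(u)\,n(1-u)^{n-1}\,du .\]
The density $n(1-u)^{n-1}$ has mean $q$ and second moment at most $2q^2$. By (\ref{h}), the last integral is at least $qm(1-\frac52\log4/L)\ge qm(1-4/L)$. Together with (\ref{select}), this proves (\ref{main}).

For (\ref{factor}), omit the mixing in Step 2 and use $P$ itself. Then $h(q)\ge qm$, and so $h(u)\ge qm\min\big(\frac uq,\frac{1-u}{1-q}\big)$ by concavity. The integral is therefore at least $qm\,(1-(1-q)^n)$. For $x\ne x^*$ we have $n\ge1$, and thus $(1-q)^n=(1+1/n)^{-n}\le1/2$.
\eproof

The next lemma is used for both Theorem \ref{T2} and Theorem \ref{T4}.

\begin{lemma}\label{binomial}
For every sufficiently large $L$ and every $k\geq1$, there are $a\in[1/L,1-1/L]$ and an integer $j\le k$ such that
\[P(\mathrm{Bin}(k,a)\ge j)\ge L^8e^{-L}\quad\mbox{and}\quad 2(j-ka)\ge\Big(1-C\frac{\log L}L\Big)k\psi(L/k).\]
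\end{lemma}

{\em Proof.} Let $L'=L-9\log L$. If $k\le L'/\log L$, take $a=1/L$ and $j=k$, and recall that $\psi\le2$. Otherwise $\eta:=4/k+4/L\le C\log L/L<1$. Let $(a_0,b_0)$ attain $\psi(L'/k)$, and put $(a,b)=(1-\eta)(a_0,b_0)+\eta(z,z)$. As $k\eta\ge4$, we can choose $z\in[1/4,3/4]$ so that $j=kb$ is an integer. Then $1/L\le a<b\le1-1/L$, and $kD(b\|a)\le L'$ by convexity. Zubkov and Serov \cite{ZS} proved that
\[P(\mathrm{Bin}(k,a)\ge j)\ge\Phi\big(-\sqrt{2kD(j/k\|a)}\big)\qquad\mbox{for integers } ka<j<k.\]
For large $L$ this is at least $e^{-L'}/L=L^8e^{-L}$. Finally, by the concavity of $\psi$,
$2(j-ka)=(1-\eta)k\psi(L'/k)\ge(1-\eta)(L'/L)k\psi(L/k)$.
\eproof

{\em Proof of Theorem \ref{T2}.} For the upper bound we apply the information-theoretic argument of \cite{N} to one coordinate at a time. In (\ref{m}), passing to the event $\{Q_t>P_t\}$ does not increase relative entropy, so $\|Q_t-P_t\|_1\le\psi(D(Q_t\|P_t))$. Jensen's inequality and the chain rule give $m\le k\psi(D(Q\|P)/k)\le k\psi(L/k)$.

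For the lower bound, let $N$ be the number of successes in $k$ independent trials with the parameter $a$ of Lemma \ref{binomial}. Apply (\ref{dual}) with $S=2(N-ka)$ and $Z=e^{-L}\one\{N\ge j\}/P(N\ge j)$. We obtain
\begin{equation}\label{scalar}
\Big(1-C\frac{\log L}L\Big)k\psi(L/k)\le e^LW(k,e^{-L})\le k\psi(L/k),
\end{equation}
where the upper bound holds for all $L>0$ and the lower bound for $L\ge L_0$. Choose the absolute constant $L_0$ so large that the factor on the left is at least $1/2$.

The upper bounds in (\ref{explicit}) now follow from (\ref{main}), (\ref{psi}), and Jensen's inequality. Inequality (\ref{relative}) follows from (\ref{main}) and (\ref{scalar}), since it is trivial for $L<L_0$ when $C$ is large. The contribution of $x$ to $F(k,p)-V(k,p)$ is at most $p(x)\sqrt{2kL_x}\cdot C\log L_x/L_x$ if $L_x\ge L_0$, and at most $p(x)\sqrt{2kL_0}$ otherwise. Both are $O(p(x)\sqrt k)$, which completes (\ref{explicit}). Lastly, (\ref{psi}) and (\ref{scalar}) show that $e^LW(k,e^{-L})$ is of order $\min(k,\sqrt{kL})$ for $L\ge L_0$, and (\ref{star}) extends this to $L\ge\log2$. So (\ref{order}) follows from (\ref{factor}).
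\eproof

The upper bound in Theorem \ref{T3} rests on the following deterministic fact. It says that certain signed sums can nearly vanish only if two nearly equal coordinates receive opposite signs.

\begin{lemma}\label{balance}
Fix $R\ge1$, $\eta>0$, and $n\ge3$. Let $s>0$ be small enough, depending only on $R,\eta,n$, and put $\tau=\exp(-(R+\frac12)^2/2s)$. Suppose that $y\in\mathbb R^d$, $\ve\in\{\pm1\}^d$, and $w_x=\phi(y_x/\sqrt s)$ satisfy:
\begin{itemize}
\item[(a)] at least three of the $y_x$ exceed $-R$;
\item[(b)] no $y_x$ lies in $(-\eta,\eta)$, and at most $n$ of them exceed $-R-1$;
\item[(c)] $\sum_{x:\,y_x\le-R-1}w_x\le\tau$;
\item[(d)] $|\sum_x\Phi(y_x/\sqrt s)-1|\le\tau$ and $|\sum_x\ve_xw_x|\le\tau$.
\end{itemize}
Then there are $x,x'$ with $y_x,y_{x'}>-R-1$, $\ve_x\ne\ve_{x'}$, and $|y_x-y_{x'}|\le s^{2/3}$.
\end{lemma}

{\em Proof.} Asymptotic notation refers to $s\to0$, and constants may depend on $R,\eta,n$. Discard the coordinates that are at most $-R-1$. As $\Phi(z)\le\phi(z)$ for $z\le-1$, (d) still holds with $2\tau$ in place of $\tau$. By (b) and (d), exactly one coordinate is positive. Relabel so that $y_1>0>y_2\ge y_3\ge\cdots$, and assume that $\ve_1=1$.

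Set $q_x=\Phi(-|y_x|/\sqrt s)$ and $\bar q=\sum_{x\ge2}q_x=o(1)$. Then $w_x=\mcI(q_x)$ and $|q_1-\bar q|\le2\tau$. By (a), $\tau=O(e^{-1/(8s)}w_3)$. The inequality $\phi(z)\le(z+1)\Phi(-z)$, $z\ge0$, gives $w_x/q_x=O(s^{-1/2})$ for $x\ge2$. The function $\mcI$ satisfies $\mcI(0)=0$ and $\mcI''=-1/\mcI$. So it is concave and subadditive, and on $[q_2/2,1/2]$ its slope lies between $0$ and $2w_2/q_2$. Hence $w_1=\mcI(\bar q)+o(sw_3)$.

Put $\Delta=\sum_{x\ge2}w_x-\mcI(\bar q)$. Since $\mcI(\bar q)\ge w_2$, we have $\Delta\le\sum_{x\ge3}w_x$. On the other hand, by subadditivity,
\[\Delta\ge\mcI(q_2)+\mcI(q_3)-\mcI(q_2+q_3)=\int_0^{q_2}\!\!\int_0^{q_3}\frac{dz\,dz'}{\mcI(z+z')}\ge\frac{q_2q_3}{2w_2}\ge c\,s\,w_3 .\]
Let $A=\{x\ge2:\ve_x=1\}$. The second part of (d) reads $2\sum_{x\in A}w_x=\Delta+o(sw_3)$. Therefore some $x\in A$ has $s^2w_3\le w_x\le nw_3$. Also, the points $x'\ge3$ outside $A$ have total weight at least $w_3/3$, so one of them has $w_3/(3n)\le w_{x'}\le w_3$. As $y_x,y_{x'}\le-\eta$,
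\[\eta|y_x-y_{x'}|/s\le|y_x^2-y_{x'}^2|/(2s)=|\log(w_x/w_{x'})|=O(\log(1/s)).\]
Thus $|y_x-y_{x'}|=O(s\log(1/s))$, which is less than $s^{2/3}$ for small $s$.
\eproof

{\em Proof of Theorem \ref{T3}.} \emph{Step 1: the diffusion limit.} Call a continuous $\mathbb R^d$-valued martingale $(B(t))_{0\le t\le1}$ with $B(0)=0$ \emph{admissible} if
\[d\langle B_x,B_{x'}\rangle_t=\sum_{\ve\in\{\pm1\}^d}\pi_t(\ve)\,\ve_x\ve_{x'}\,dt\]
for a predictable probability $\pi_t$ on $\{\pm1\}^d$. By L\'evy's theorem, each $B_x$ is then a Brownian motion in the joint filtration. We claim that
\begin{equation}\label{limit}
\limsup_kV(k,d)/\sqrt k\le\sup\{E\max_xB_x(1): B\mbox{ admissible}\}.
\end{equation}

By (\ref{dual}), the variation of $p_0^k$ is $E\sum_xp_k(x)S_x\le E\max_xS_x$, where $S=\sum_t(\ve_t-\bar\ve_t)$, $\ve_t\in\{\pm1\}^d$, and $\bar\ve_t=E(\ve_t\mid\mcF_{t-1})$. Add $\sum_t\chi_t\bar\ve_t$ to $S$, with independent fair signs $\chi_t$. By Jensen's inequality, this does not decrease the expected maximum. The new martingale has bounded increments, whose conditional covariances $E(\ve_t\ve_t^\top\mid\mcF_{t-1})$ lie in the polytope $\mathcal C=\mathrm{conv}\{\ve\ve^\top\}$. Rescale it diffusively, together with its predictable covariation, and interpolate linearly. Fourth-moment bounds give tightness and uniform integrability. In any weak limit $(B,\Sigma)$, both $B$ and $BB^\top-\Sigma$ are martingales, and $\Sigma$ is Lipschitz with derivative in $\mathcal C$. So $B$ is admissible, and (\ref{limit}) follows.

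\emph{Step 2: rescaling near the terminal time.} Let $\theta=\Phi^{-1}(1-1/d)$ and $r=\sqrt{2\log d}$, so that $0<\theta\le r$ and $r^2>2$. For an admissible $B$, put
\[Y_x(t)=r\big(B_x(1-(1-t)/r^2)-\theta\big),\qquad0\le t\le1.\]
The covariation of $Y$ has the same form as that of $B$, and we again call its weights $\pi_t$. Each $Y_x(t)$ is normal with mean $-r\theta$ and variance $r^2-1+t$. The expected number of positive coordinates is at most $1$, with equality at $t=1$. Since $d\phi(\theta)\le\theta+1\le2r$, the sum $\rho_t$ of the $d$ densities satisfies
\begin{equation}\label{intensity}
\rho_t(y)\le(\sqrt2\,d/r)\,\phi(\theta+y/r)\le3e^{|y|}.
\end{equation}
By Mills' ratio, for fixed $y$,
\begin{equation}\label{mills}
E\#\{x:Y_x(0)>y\}\to e^{-y-1/2}\qquad\mbox{as }d\to\infty .
\end{equation}
Following Lai and Robbins \cite{LR}, compare the maximum with the sum of the positive parts. The variable $\Xi=\sum_xY_x(1)^+-\max_xY_x(1)$ is nonnegative, and
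\[E\Xi=r\big(d\,\mcI(1/d)-E\max_xB_x(1)\big).\]
So the upper bound of the theorem follows if $E\Xi$ is bounded away from $0$ over all $d\ge3$ and all admissible $B$. Suppose instead that $E\Xi\to0$ along a sequence. We may assume that $d$ is constant or tends to infinity.

\emph{Step 3: consequences of $E\Xi\to0$.} Let $N=\#\{x:Y_x(1)>0\}$. If $N\ne1$, then for each $\eta>0$ either $\Xi\ge\eta$ or some $|Y_x(1)|<\eta$. By (\ref{intensity}), $P(N\ne1)\to0$. As $EN=1$, we get $E|N-1|=2P(N=0)\to0$. Consider the continuous martingale
\[M_t=E(N\mid\mcF_t)=\sum_x\Phi\big(Y_x(t)/\sqrt{1-t}\big),\qquad t<1.\]
By Doob's inequality, $\sup_t|M_t-1|\to0$ in probability. Hence its quadratic variation also tends to $0$ in probability:
\begin{equation}\label{qv}
\int_0^1\sum_\ve\pi_t(\ve)\Big(\sum_x\ve_x\phi\big(Y_x(t)/\sqrt{1-t}\big)\Big)^2\frac{dt}{1-t}\to0 .
\end{equation}

Next, there are $R\ge1$ and $c_0>0$ such that, far enough along the sequence,
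\begin{equation}\label{three}
P(\mbox{three coordinates of $Y$ exceed $-R$ throughout }[0,1])\ge c_0 .
\end{equation}
This is clear if $d$ is constant. If $d\to\infty$, let $N_0=\#\{x:Y_x(0)>-3\}$. Since $N_0\le M_0/\Phi(-3)$,
\[EN_0\le2+\big(P(N_0\ge3)+E|M_0-1|\big)/\Phi(-3).\]
By (\ref{mills}), $EN_0\to e^{5/2}>3$, and so eventually $P(N_0\ge3)\ge\Phi(-3)$. Three coordinates that start above $-3$ all stay above $-5$ with conditional probability at least $1-6\Phi(-2)>1/2$. This proves (\ref{three}).

\emph{Step 4: the contradiction.} Fix a small $h>0$, to be chosen below, and let $t_0=1-2h$. Draw $t$ uniformly from $[t_0,1-h]$, independently of the process, and then draw $\ve$ from $\pi_t$. We apply Lemma \ref{balance} with $s=1-t$ and $y=Y(t)$.

By (\ref{intensity}) and Markov's inequality, we can choose $\eta$ and $n$, independently of $h$, so that each of the following has probability at most $c_0/10$: the failure of (b), and the event that $A=\{x:Y_x(t_0)>-R-2\}$ has more than $n$ elements. Given $t$, the sum in (c) has mean at most $3\int_{R+1}^\infty e^y\phi(y/\sqrt s)\,dy=o(\tau)$ as $s\to0$. So (c) fails with probability at most $c_0/10$ when $h$ is small. For fixed $h$, Step 3 shows that the probability that (d) fails tends to $0$ along the sequence. Together with (\ref{three}), this shows that for every small $h$ the conclusion of the lemma eventually holds with probability at least $0.7c_0$.

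We now bound this probability from above. The probability that $Y_x(t)>-R-1$ for some $x\notin A$ is at most
\[3\int_{R+2}^\infty e^y\,\Phi\big(-(y-R-1)/\sqrt h\big)\,dy,\]
which tends to $0$ with $h$. For a pair $x,x'\in A$, let $Z=Y_x-Y_{x'}$, so that $d\langle Z\rangle_t=4\pi_t(\ve_x\ne\ve_{x'})\,dt$. Let $\delta=(2h)^{2/3}$, and take a convex $f$ with $f''=\one_{[-\delta,\delta]}$ and $|f'|\le\delta$. The It\^o--Tanaka formula gives
\[2h\,P\big(|Z(t)|\le\delta,\ \ve_x\ne\ve_{x'}\mid\mcF_{t_0}\big)=E\big(f(Z(1-h))-f(Z(t_0))\mid\mcF_{t_0}\big)\le2\delta\sqrt h .\]
So the conclusion of the lemma has probability at most $c_0/10+n^2\delta/\sqrt h+o(1)$ as $h\to0$, uniformly along the sequence. For small $h$ this is less than $0.7c_0$, a contradiction. The upper bound is proved.

\emph{Step 5: the lower bound.} Let the $S_x$ be simple random walks, which are independent during the first $\lfloor k(1-r^{-2})\rfloor$ steps. From then on, the two walks that lead at that time take opposite steps, and the others remain independent. Let $\xi$ maximize $S_x$. If all ties are broken at random, then $\xi$ is uniform, and $V(k,p^d)\ge E\max_xS_x$ by (\ref{select}). By the central limit theorem, $E\max_xS_x/\sqrt k\to E\max_xB_x(1)$, where $B$ is the analogous Brownian system.

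Define $Y$ as in Step 2, order the coordinates so that $Y_1(0)\ge Y_2(0)\ge\cdots$, and put $\Phi_x(z)=\Phi(z-Y_x(0))$. Given $Y(0)$, the maximum of $Y(1)$ has distribution function $(\Phi_1+\Phi_2-1)^+\prod_{x\ge3}\Phi_x$. With independent coordinates it would be $\prod_x\Phi_x$. Therefore
\[r\big(E\max_xB_x(1)-\mu_d\big)=E\int\min\{\Phi_1\Phi_2,(1-\Phi_1)(1-\Phi_2)\}\prod_{x\ge3}\Phi_x\,dz .\]
The counts in (\ref{mills}) are binomial. Hence there is an absolute $R$ such that $Y_1(0),Y_2(0)\in[-R,R]$ with probability at least $7/8$, for all $d\ge3$. On this event, the integrand is at least $c\prod_x\Phi_x(0)$ for $z\in[0,1]$. Since $E\prod_x\Phi_x(0)=(1-1/d)^d\ge8/27$, the right-hand side is at least $c\,(8/27-1/8)$.
\eproof

{\em Proof of Theorem \ref{T4}.} We may assume that $L$ is large, since otherwise the zero game will do. For integers $\ell\ge\lfloor L\rfloor$, let $X_\ell=\{x:\ell\le L_x<\ell+1\}$, and let $a_\ell,j_\ell$ be given by Lemma \ref{binomial} with $\ell$ in place of $L$.

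An action of P1 is a vector $z\in\{0,1\}^X$. An action of P2 is a list of sets $A_\ell\subset X_\ell$ with $|A_\ell|=\min(\ell^3,|X_\ell|)$. In a state $x\in X_\ell$, writing $a=a_\ell$, the payoff is $2a-1+f$. Here $f=0$ if $x\in A_\ell$. Otherwise
\[f=2\,(z(x)-\bar z)\,\min\Big(\frac a{\bar z},\frac{1-a}{1-\bar z}\Big),\]
where $\bar z$ is the average of $z$ over $A_\ell\cup\{x\}$, and division by zero gives $+\infty$. As $-2a\le f\le2(1-a)$, we have $\|G\|\le1$.

We first bound $u(q)$. If $q$ charges at most $\ell^3$ points of $X_\ell$, then P2 includes all of them in $A_\ell$. Otherwise he draws $A_\ell$ with probability proportional to $\prod_{y\in A_\ell}q(y)$. Given that $x\in X_\ell\setminus A_\ell$, and given the set $A_\ell\cup\{x\}$, the state $x$ is then uniform on that set. So $f$ has mean zero for every $z$. Hence $u(q)\le\sum_\ell q(X_\ell)(2a_\ell-1)$. This bound is linear in $q$, so it also holds for $\cav u$. It remains to bound $E\sum_tf_t$ from below.

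Suppose that $x\notin A_\ell$ and that the bits of $z$ are independent, with $z(x)$ of mean $b$ and the bits in $A_\ell$ of mean $a$. Then $Ef$ is affine in $b$, and by exchangeability it vanishes at $b=a$. So $Ef=\kappa_\ell(b-a)$ for some $\kappa_\ell$. Computing $E(fz(x))$ at $b=a$ gives
\[a(1-a)\kappa_\ell=2E\min\{a(1-\bar z),(1-a)\bar z\}=2a(1-a)-E|\bar z-a| .\]
Since $E|\bar z-a|\le\sqrt{a(1-a)/\ell^3}$ and $a(1-a)\ge1/(2\ell)$, we get $2(1-1/\ell)\le\kappa_\ell\le2$.

Let $P^0$ be the law under which all the bits $z_t(y)$, $1\le t\le k$, $y\in X$, are independent, with mean $a_\ell$ for $y\in X_\ell$. In a state $x\in X_\ell$, P1 draws his whole sequence of actions from $P^0$ conditioned on $\sum_tz_t(x)\ge j_\ell$. This law is at most $e^\ell\ell^{-8}P^0$. Fix a pure strategy of P2, with actions $(A_{\ell,t})$. Let $\xi$ be the state, and let $b_t$ be the conditional mean of $z_t(\xi)$ given $\xi$ and the past. On $\{\xi\in X_\ell\}$, the conditional mean of $f_t$ is $\kappa_\ell(b_t-a_\ell)\one\{\xi\notin A_{\ell,t}\}$.

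For $x\in X_\ell$ we have $E(\sum_t(b_t-a_\ell)\mid\xi=x)\ge j_\ell-ka_\ell$. Pinsker's inequality and the chain rule give $E(\sum_t4(b_t-a_\ell)^2\mid\xi=x)\le2\ell$. Moreover,
\[P(\xi\in A_{\ell,t})\le\sum_{x\in X_\ell}p(x)\,e^\ell\ell^{-8}P^0(x\in A_{\ell,t})\le\ell^{-5}.\]
By the Cauchy--Schwarz inequality, $E\sum_t2|b_t-a_\ell|\one\{\xi\in A_{\ell,t}\}\le\sqrt{2k}\,\ell^{-2}$. Therefore
\[k\big(v_k(p)-\cav u(p)\big)\ge\sum_\ell p(X_\ell)\Big(1-\frac1\ell\Big)2(j_\ell-ka_\ell)-\sqrt{2k}\sum_{\ell\ge\lfloor L\rfloor}\ell^{-2}.\]
By Lemma \ref{binomial} and the concavity of $\psi$, the first term is at least $(1-C\log L/L)F(k,p)$. The second is at most $C\sqrt k/L$, and $\sqrt k\le F(k,p)$ by (\ref{psi}).
\eproof

\section{Remarks}

\subsection{The proof of Theorem \ref{T1}.}
Selection by exponential clocks is a standard device; compare the Poisson functional representation of Li and El Gamal \cite{LE}. Applied directly to optimal scalar martingales, it gives only the constant factor in (\ref{factor}), because the winning score may lie slightly outside the quantile for which it was designed. Steps 1 and 2 repair this at a relative cost of $O(1/L_x)$.

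\subsection{Priors on a countable set.}
By (\ref{order}), $V(k,p)/\sqrt k$ is bounded if and only if $\sum_xp(x)\sqrt{L_x}<\infty$. This is Sandomirskiy's criterion \cite{S}, which answered a question in \cite{N}. When the series diverges, (\ref{explicit}) gives $V(k,p)\sim F(k,p)$ as $k\to\infty$, because $F(k,p)/\sqrt k\to\infty$ by (\ref{psi}). This refines the growth exponent of \cite{S} to an asymptotic equivalence. By (\ref{relative}), the constant $\sqrt2$ in $V(k,p)\le\sqrt{2k}\sum_xp(x)\sqrt{L_x}$ is the best possible.

\subsection{The limit of $V(k,d)/\sqrt{k\log d}$.}
Formula (\ref{Vkd}) answers Neyman's question in the whole range. If $d\to\infty$ and $(\log d)/k\to\alpha<\infty$, then the ratio tends to $\psi(\alpha)/\sqrt\alpha$, which is read as $\sqrt2$ at $\alpha=0$.

With $\theta$ and $r$ as in the proof of Theorem \ref{T3}, the classical expansions are $\mu_d=\theta+(\gamma+o(1))/r$ and $d\,\mcI(1/d)=\theta+(1+o(1))/r$, where $\gamma$ is Euler's constant. So for large $d$, every limit point of $V(k,d)/\sqrt k$ as $k\to\infty$ has the form
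\[\Phi^{-1}(1-1/d)+\frac{\beta}{\sqrt{2\log d}},\]
with $\beta$ in a fixed compact subinterval of $(\gamma,1)$. This also shows that the factor $\log\log d$ in (\ref{Vkd}) cannot be removed. We have not determined whether $\beta$ converges as $d\to\infty$, and our proof does not give a numerical value for the constant in Theorem \ref{T3}.

\subsection{Prediction with expert advice.}\label{experts}
By the minimax theorem, the minimax regret $R(k,d)$ for $k$ rounds and $d$ experts with gains $\ve_t(x)\in[-1,1]$ is the supremum of
$E\big(\max_x\sum_t\ve_t(x)-\sum_t\max_x\bar\ve_t(x)\big)$
over all laws of the gains, where $\bar\ve_t=E(\ve_t\mid\mcF_{t-1})$. So $R(k,d)\le V(k,d)$ by (\ref{select}). The walks in Step 5 have centered steps, and therefore both bounds of Theorem \ref{T3} hold for $R(k,d)$ as well.

The limit of $R(k,d)/\sqrt k$ is known exactly for $d\le5$; see \cite{CD1,CD2} and the references there. For large $d$, the best earlier bounds that we know of are $(1+O(1/d))\mu_d$ from below \cite{KKW} and $d\,\mcI(1/d)$ from above, the latter being a consequence of \cite{MZ}. They differ by $O(1/\sqrt{\log d})$, and Theorem \ref{T3} improves each of them by a term of that order.

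\end{document}
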